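\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{SW}{Theorem (Suk and White)}
\newcommand{\F}{\mathbb{F}}

\title{A folded moment curve for the no-$(d+2)$-on-a-sphere problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $p>d$ be a prime with $p\equiv1\pmod 4$, and let $i^2\equiv-1\pmod p$. We show that the $p$ points of $[p]^d$ with coordinates $t^j+i\,t^{d+1-j}\bmod p$ have no $d+1$ on a hyperplane and no $d+2$ on a sphere. The proof consists of two one-line identities and a Vandermonde determinant. It gives the theorem of Suk and White, and also the stronger bounds $n-o(n)$ of Dong and Xu and of Szab\'o.
\end{abstract}

\section{Introduction}

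Write $[n]=\{1,\dots,n\}$. Let $f_d(n)$ be the largest size of a subset of $[n]^d$ with no $d+2$ points on a sphere or a hyperplane of $\mathbb R^d$. In asymptotic statements, $d$ is fixed and $n\to\infty$. Covering the grid by $n$ hyperplanes gives $f_d(n)\le(d+1)n$. The purpose of this note is to give a short proof of the following lower bound~\cite{SW}.

\begin{SW}
For every $d\ge3$, we have $f_d(n)\ge n^{\frac3{d+1}-o(1)}$.
\end{SW}

\paragraph{Known results.}
Thiele~\cite{Th1,Th2} proved $f_2(n)>n/4$ and $f_d(n)=\Omega(n^{1/(d-1)})$. The proof of Suk and White uses VC-dimension, incidence bounds, estimates for lattice points on spheres, and random deletion. Three later papers prove stronger bounds.

\begin{itemize}
\item Ghosal, Goenka and Keevash~\cite{GGK} obtained $f_d(n)\ge n^{\min\{d,4\}/(d+1)-o(1)}$, using random deletion and an incidence theorem of Lund.

\item Dong and Xu~\cite{DX} obtained $f_d(n)\ge n-o(n)$. For a prime $p\equiv1\pmod4$, they use a rational curve of degree $d+1$ over $\F_p$. They build its numerators by Lagrange interpolation from an invertible matrix with isotropic columns. They obtain its denominator by factoring the sum of the squares of the numerators, choosing the factor so that a linear independence condition holds. They then account for poles and self-intersections.

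\item Szab\'o~\cite{Sz} obtained $n-o(n)$ points with no $d+2$ on a sphere and even no $d+1$ on a hyperplane, and extended this to other quadratic forms. He finds a basis of $\F_p^d$ with exactly $d-1$ isotropic vectors, passes a rational normal curve through the corresponding points at infinity, and applies B\'ezout's theorem.
\end{itemize}

To my knowledge, $n-o(n)$ is the best known lower bound for $d\ge3$, and the proofs in~\cite{DX,Sz} are the simplest known proofs of the Suk--White theorem. For $d=2$, the bound was recently raised to $2n-o(n)$ in~\cite{GGGKKP}.

\paragraph{What is new.}
The contribution is the explicit formula~\eqref{eq:def} below and the proof that it permits. The formula replaces the whole construction of the curve in~\cite{DX,Sz}. The proof needs no interpolation, denominators, projective geometry or probability, and it has no cases. It recovers the bounds of~\cite{DX,Sz} for spheres, but does not improve them asymptotically.

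Section~\ref{sec:proof} contains the entire proof. Like~\cite{DX,Sz}, it uses a prime $p\equiv1\pmod4$ close to $n$. The appendix gives an independent variant for which Bertrand's postulate is enough.

\section{The proof}\label{sec:proof}

Recall that $-1$ is a square modulo every prime $p\equiv1\pmod4$.

\begin{theorem}\label{thm:main}
Let $d\ge2$, let $p>d$ be a prime with $p\equiv1\pmod4$, and let $i$ be an integer with $i^2\equiv-1\pmod p$. For $t\in[p]$, let $x(t)\in[p]^d$ be the point with coordinates
\begin{equation}\label{eq:def}
x_j(t)\equiv t^j+i\,t^{d+1-j}\pmod p,\qquad j=1,\dots,d.
\end{equation}
These $p$ points are distinct, no $d+2$ of them lie on a sphere, and no $d+1$ of them lie on a hyperplane.
\end{theorem}

\begin{proof}
Modulo $p$ we have
\begin{align}
x_j(t)-i\,x_{d+1-j}(t)&\equiv 2\,t^j\qquad(j=1,\dots,d),\label{eq:lin}\\
|x(t)|^2\equiv\sum_{j=1}^d\bigl(t^{2j}+2i\,t^{d+1}-t^{2(d+1-j)}\bigr)&= 2di\,t^{d+1}.\label{eq:quad}
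\end{align}
In~\eqref{eq:quad} the outer terms cancel because $j\mapsto d+1-j$ permutes $[d]$. The coefficients $2$ and $2di$ are nonzero modulo $p$. In particular, \eqref{eq:lin} with $j=1$ shows that the points are distinct.

Take distinct $t_1,\dots,t_{d+2}\in[p]$, and let $M$ be the square integer matrix whose $k$th row is
\[
\bigl(1,\ x_1(t_k),\ \dots,\ x_d(t_k),\ |x(t_k)|^2\bigr).
\]
By~\eqref{eq:lin} and~\eqref{eq:quad}, the column space of $M$ over $\F_p$ contains the vector $(t_1^j,\dots,t_{d+2}^j)$ for each $j=0,1,\dots,d+1$. These vectors are the columns of an invertible Vandermonde matrix. Hence $\det M\not\equiv0\pmod p$, and so $\det M\ne0$.

A sphere $|x|^2+b\cdot x+c=0$ through the points $x(t_k)$ would give a real linear dependence among the columns of $M$, so there is no such sphere. The same argument, with $d+1$ points and without the last column, excludes a hyperplane $b\cdot x+c=0$ through $d+1$ of the points.
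\end{proof}

\begin{corollary}
For every $d\ge2$, the grid $[n]^d$ contains $n-o(n)$ points with no $d+2$ on a sphere and no $d+1$ on a hyperplane. In particular, $f_d(n)\ge n^{3/(d+1)}$ for $d\ge3$ and all large $n$, which proves the Suk--White theorem.
\end{corollary}

\begin{proof}
By the prime number theorem for arithmetic progressions~\cite{Da}, the number of primes $p\le n$ with $p\equiv1\pmod4$ is $(1+o(1))\,n/(2\ln n)$. The largest such prime is therefore $n-o(n)$. Apply Theorem~\ref{thm:main} to it, and note that $[p]^d\subseteq[n]^d$.
\end{proof}

For example, when $d=3$, $p=13$ and $i=5$, the points are $(t+5t^3,\ 6t^2,\ t^3+5t)\bmod 13$, and their squared norms are $4t^4\bmod13$.

\section{Where the formula comes from}

The moment curve $m(t)=(t,t^2,\dots,t^d)$ modulo $p$ has no $d+1$ points on a hyperplane, by the Vandermonde determinant. This idea goes back to Erd\H os (see~\cite{Ro}). It would handle spheres as well if $|m(t)|^2$ were a nonzero multiple of the next monomial, $t^{d+1}$. That is false for the Euclidean form, but it is true for the form
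\[
Q(y)=y_1y_d+y_2y_{d-1}+\dots+y_dy_1,
\]
since $Q(m(t))=d\,t^{d+1}$. The invertible substitution $x_j=y_j+i\,y_{d+1-j}$ turns $|x|^2$ into $2i\,Q(y)$, and applying it to $m(t)$ gives~\eqref{eq:def}.

The principle of using isotropic directions modulo $p$ to send unwanted intersections with spheres to infinity is due to Dong and Xu~\cite{DX}. Applying it to a transformed moment curve is due to Szab\'o~\cite{Sz}. His curve meets every sphere at $d-1$ distinct points at infinity, which have to be found and interpolated. The curve~\eqref{eq:def} has a single point at infinity, where it meets every sphere with multiplicity $d-1$. This is why it can be written with polynomials.

\appendix
\section{A variant that needs only Bertrand's postulate}

Nothing above depends on this appendix. It shows that the Suk--White theorem does not require any information about primes in progressions. The device of restricting a parameter to a short interval is Thiele's~\cite{Th2}, and it is also used in~\cite{SW,DX}.

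\begin{proposition}\label{prop:any}
For every $d\ge2$ and every odd prime $p$, we have $f_d(p)\ge\lfloor (p-2)/(d+2)\rfloor-d$.
\end{proposition}

By Bertrand's postulate, for $n\ge4$ there is an odd prime $p$ with $n/2<p\le n$. The proposition therefore gives $f_d(n)\ge n/(2d+4)-d-2$, which again implies the Suk--White theorem.

\begin{proof}
Let $g$ generate $\F_p^\times$. For the integers $s$ with $1\le s\le(p-2)/(d+2)$, consider the elements $t=(g^s+1)/(g^s-1)$ of $\F_p$. They satisfy $t\ne\pm1$ and $(t+1)/(t-1)=g^s$, so they are distinct. Discard those with $t^d=1$, of which there are at most $d$. For each remaining $t$, define $y(t)\in[p]^d$ by
\[
y(t)\equiv\frac{(1,t,\dots,t^{d-1})}{t^d-1},
\qquad\text{so that}\qquad
|y(t)|^2\equiv\frac{t^d+1}{(t^2-1)(t^d-1)}\pmod p
\]
by summing a geometric series. These points are distinct, since $y_2(t)/y_1(t)\equiv t$.

Suppose that $d+2$ of them, with parameters $t_k$ and exponents $s_k$, lie on a sphere or a hyperplane. Then the integer matrix with rows $(|y(t_k)|^2,\,y(t_k),\,1)$ has determinant zero, so it has a nonzero kernel vector $(a,b_1,\dots,b_d,c)$ over $\F_p$. Clearing denominators shows that every $t_k$ is a root of
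\[
F(T)=a(T^d+1)+(T^2-1)G(T),\qquad\text{where}\quad G(T)=\sum_{j=1}^d b_jT^{j-1}+c(T^d-1).
\]
If $a=0$, then $G$ has $d+2$ roots and degree at most $d$. This forces $c$ and all the $b_j$ to vanish, which is impossible. Thus $F(1)=2a\ne0$. Since $\deg F\le d+2$, the polynomial $F$ is a nonzero constant multiple of $\prod_k(T-t_k)$. Therefore
\[
g^{s_1+\dots+s_{d+2}}=\prod_{k=1}^{d+2}\frac{t_k+1}{t_k-1}=\frac{F(-1)}{F(1)}=\frac{1+(-1)^d}{2}\in\{0,1\}.
\]
This is a contradiction, because $g$ has order $p-1$ and $0<s_1+\dots+s_{d+2}<p-1$.
\end{proof}

\end{document}
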